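\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\struct}{\mathfrak{S}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\pK}{\mathsf{K}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\pZ}{\mathsf{Z}}

\title{Eliminating Ordinary and Finitary Fairness from Parameterized Probabilistic Concurrent Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study almost-sure termination of parameterized probabilistic concurrent systems under fair schedulers, in the setting of regular model checking. Leng\'al, Lin, Majumdar and R\"ummer reduced this problem to termination without fairness, provided that fairness is finitary and that any process can be served at any time. They attach an unbounded counter to each process, and they left ordinary fairness open. We give a polynomial-time reduction for both ordinary and finitary fairness. It allows arbitrary justice and compassion requirements and needs no realizability assumption. For ordinary fairness, and for finitary justice, it adds a constant number of bits per process. For finitary compassion it adds $O(\log n)$ bits to each of $n$ processes, which is optimal under the Exponential Time Hypothesis. A variant preserves the exact termination probability. Finally, for justice requirements, our encoding has a regular termination proof whenever the counter encoding has one.
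\end{abstract}

\section{Introduction}

A parameterized probabilistic concurrent system consists of an arbitrary number $n$ of finite-state processes that toss coins and are activated by an adversarial scheduler. Each instance is a finite Markov decision process (MDP), and we want to prove that all instances terminate with probability one. In \emph{regular model checking}, configurations are words and transitions are given by finite automata. Lin and R\"ummer \cite{LR16} showed how to search automatically for termination proofs that are themselves finite automata.

Their method admits all schedulers, whereas many protocols terminate only under fair ones. Leng\'al, Lin, Majumdar and R\"ummer \cite{LLMR17} therefore gave a regularity-preserving reduction from fair termination to termination without fairness. Their theorem has three limitations. First, it concerns \emph{finitary} fairness \cite{AH98}, in which delays are bounded by an unknown constant $k$. Ordinary fairness is posed there as an open problem. Second, it uses the following standing assumption, which makes fairness realizable everywhere.
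\begin{description}
\item[(E)] Whenever it is her turn, the scheduler can fulfil any chosen fairness requirement in one move.
\end{description}
Third, each process receives a unary counter of length $k$, so one instance becomes infinitely many instances of unbounded length.

\emph{Can both kinds of fairness be eliminated, without side conditions, while each process stays finite-state?} We show that the answer is yes, except for finitary compassion, where we determine the cost under a standard complexity assumption.

\smallskip\noindent\textbf{Contributions.}
\begin{enumerate}
\item We give a polynomial-time reduction for ordinary and for finitary fairness that assumes neither (E) nor realizability (Theorem~\ref{th:main}). Configurations of length $n$ keep their length, except under finitary compassion, where the length becomes $O(n\log n)$. The length-preserving case also applies to trees and grids.
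\item A variant of the reduction preserves termination probabilities exactly, again without side conditions (Theorem~\ref{th:exact}).
\item Under the Exponential Time Hypothesis (ETH), the bound $n\log n$ is optimal, even if (E) is assumed (Theorem~\ref{th:lower}).
\item In the length-preserving case, a regular ranking argument for the original protocol yields a regular proof for our encoding. For finitary justice, every regular proof for the encoding of \cite{LLMR17} yields such an argument (Theorem~\ref{th:proofs}).
\end{enumerate}
The last item is why we want an explicit construction. One could also obtain reductions by simulating a decision procedure on an alternating Turing machine \cite{CKS81}, but a solver would then have to reason about that machine instead of the protocol.

\smallskip\noindent\textbf{Related work.}
The closest work is \cite{LLMR17}, whose model we use. We know of no later reduction for ordinary fairness in this model. Hong and Lin \cite{HL24} treat fairness for non-probabilistic array systems through regular abstractions. Esparza and Krasotin \cite{EK25} study almost-sure properties of systems whose reachability relation is regular. Enea et al.\ \cite{EMMS26} give a sound martingale-based proof rule for termination under weak fairness. Their rule covers unbounded state, which we do not consider.

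Several ingredients below are classical. The analysis of finite fair MDPs goes back to Hart, Sharir and Pnueli \cite{HSP83} and de Alfaro \cite{dA97}. Qualitative stochastic games are reduced to non-stochastic ones in \cite{CJH03}. Nested fixed points over finite structures are eliminated in \cite{Imm86}, and counters turn liveness games into safety games in \cite{BJW02}. Singling out finite sequences of coin outcomes is the idea behind the planners of \cite{APZ03}, and our certificates adapt the helpful directions of \cite{LPS81}. For finitary compassion we combine index appearance records \cite{Saf92} with the tree coding of Jurdzi\'nski and Lazi\'c \cite{JL17}. Our lower bound is derived from the one for Rabin games \cite{CJKLS22,CPPST24}.

\section{Preliminaries}

\noindent\textbf{Markov decision processes}:
An MDP $\struct=\langle S=V_1\cup V_2;\to_1,\to_2\rangle$ has disjoint sets $V_1,V_2$ of configurations and transitions ${\to_1}\subseteq V_1\times V_2$ and ${\to_2}\subseteq V_2\times V_1$, whose union is $\to$. Scheduler (she) moves from $V_1$. Process (he) moves from $s\in V_2$ to each successor $t$ with a probability $\delta(s,t)>0$. We take every configuration to have a successor. A dead end can be continued into an idle loop on fresh configurations that satisfy no fairness premise. A \emph{run} is an infinite path, and a \emph{scheduler} selects a successor for every finite path ending in $V_1$. We write $\Prob_\struct(s\models\Diamond F)$ for the infimum, over all schedulers, of the probability of visiting $F$ from $s$. With a set in place of $s$, the infimum is also over its members.

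\smallskip\noindent\textbf{Games}:
For $j\in\{1,2\}$, let $\Pre_j(X)$ consist of the configurations in $V_j$ with some successor in $X$ and those outside $V_j$ with all successors in $X$. Then $\Pre_2(X)$ is the complement of $\Pre_1(S\setminus X)$. A set $X$ is \emph{closed} if $X\subseteq\Pre_1(X)$. We say that $s$ \emph{reaches $G$ inside $X$} if some path contained in $X$, possibly of length zero, leads from $s$ to $G$. It \emph{forces $G$ inside $X$} if, under some scheduler, every run from $s$ begins with such a path. For finite $X$, fewer than $|X|$ steps suffice in both cases.

\smallskip\noindent\textbf{Standard facts}:
We use the following results about finite MDPs and games.
\begin{description}
\item[(F1)] Under every scheduler, the set of configurations visited infinitely often is almost surely closed and strongly connected \cite{dA97,BK08}.
\item[(F2)] The maximal probability of reaching $G$ inside $X$ is attained, from all configurations, by one memoryless scheduler \cite[Section~10.6]{BK08}.
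\item[(F3)] If Scheduler can ensure an $\omega$-regular condition on every run, she can do so with finite memory \cite{BL69}. For a parity condition, one memoryless scheduler works from all her winning configurations \cite{EJ91}.
\end{description}

\section{Abstract Models of Fair Termination}\label{sec:abstract}

In this section we fix one finite instance and a set $F\subseteq V_1$ of final configurations.

\subsection{Ordinary and Finitary Fairness}

A \emph{fair MDP} (FMDP) is an MDP with requirements $(A_i,B_i)$, where $1\le i\le n$ and $A_i,B_i\subseteq S$. Each is either a \emph{justice} requirement $\Diamond\Box A_i\Rightarrow\Box\Diamond B_i$ or a \emph{compassion} requirement $\Box\Diamond A_i\Rightarrow\Box\Diamond B_i$. Define the \emph{pending} and \emph{granted} configurations by
\[
P_i=A_i\setminus B_i,\qquad
G_i=\begin{cases}S\setminus P_i&\text{for justice,}\\ B_i&\text{for compassion.}\end{cases}
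\]
The two types coincide if $A_i=S$. A run satisfies requirement $i$ iff it visits $G_i$ infinitely often or $P_i$ finitely often. It is \emph{fair} if it satisfies all requirements.

A scheduler is \emph{$\ord$-fair} from $s$ if almost all its runs from $s$ are fair. It is \emph{$k$-fair} from $s$ if no segment of any of these runs visits some $P_i$ $k$ times without visiting $G_i$. It is \emph{$\fin$-fair} if it is $k$-fair for some $k$. These are the two notions discussed in \cite{LLMR17}. For $\tau\in\{\ord,\fin\}$, let $\Prob^\tau_\struct(s\models\Diamond F)$ be the infimum over the schedulers that are $\tau$-fair from $s$, with $\inf\emptyset=1$. When $\tau$ is fixed we just speak of fair schedulers.

\subsection{Cores}

Let $W$ be the set of configurations from which a fair scheduler exists. The \emph{core} $K(D)$ of a set $D\subseteq S$ is defined as follows.
\begin{itemize}
\item For $\ord$, it is the largest closed $X\subseteq D$ such that, for all $i$, every $s\in X\cap P_i$ reaches $G_i$ inside $X$. It exists because a union of such sets is again one.
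\item For $\fin$, it is the set of configurations from which Scheduler can ensure that \emph{every} run is fair and stays in $D$.
\end{itemize}

\begin{lemma}\label{lm:core}
For both notions of fairness:
\begin{enumerate}
\item[(a)] From each $s\in K(D)$, some fair scheduler keeps all runs in $K(D)$.
\item[(b)] Under a fair scheduler, almost every run that stays in $D$ visits $K(D)$.
\item[(c)] Runs of fair schedulers stay in $W$, and $W$ is closed. For $\fin$, $W=K(S)$. For $\ord$, $W$ is the largest closed $X$ all of whose members reach $K(S)$ inside $X$.
\item[(d)] For $\fin$ with only justice requirements, $K(D)$ is the largest closed $X\subseteq D$ such that, for all $i$, every $s\in X\cap P_i$ forces $G_i$ inside $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a closed set $X$, the \emph{rotating} scheduler picks, on successive visits to $s\in X\cap V_1$, the successors of $s$ in $X$ in cyclic order. Almost surely, the set $C$ of configurations visited infinitely often then contains everything that its members reach inside $X$.

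(a) For $\ord$, use the rotating scheduler on $K(D)$. If $C$ meets $P_i$, it meets $G_i$. For $\fin$, take by (F3) a scheduler with $M$ memory states all of whose runs are fair and stay in $D$. They stay in $K(D)$, because suffixes of fair runs are fair. A segment with more than $M|S|$ visits to $P_i$ and none to $G_i$ would contain an unfair loop that Process could repeat forever. So the scheduler is $\fin$-fair.

(b) For $\ord$, apply (F1). If the run is fair and stays in $D$, the resulting closed and strongly connected set is one of the sets $X$ in the definition of $K(D)$. For a $k$-fair scheduler, extend the configurations by counters, capped at $k$, that count the visits to $P_i$ since the last visit to $G_i$. By (F1), almost every run that stays in $D$ enters a closed set of extended configurations that lie over $D$ and have all counters below $k$. Scheduler can remain in this set, and every run that does so is fair.

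(c) Every finite path consistent with a scheduler has positive probability. Hence the continuation of a fair scheduler after such a path is fair, which gives the first sentence. For $\fin$, all runs of a $k$-fair scheduler are fair, so $W\subseteq K(S)$, and (a) gives the converse. For $\ord$, (b) shows that $W$ has the stated property. If $X$ has it, the rotating scheduler on $X$ almost surely visits $K(S)$, where we switch to (a). So $X\subseteq W$.

(d) In such a set $X$, Scheduler can force $G_1,\dots,G_n$ in turn forever. Conversely, $K(D)$ is such a set by (a), since every fair run visits every $G_i$.\qed
\end{proof}

Put $K=K(S\setminus F)$. Let $u(s)$ be the maximal probability, over all schedulers, of reaching $K$ inside $W\setminus F$ from $s$. Let $Z=\{s:u(s)>0\}$. Thus $Z$ is the set of configurations that reach $K$ inside $W\setminus F$.

\begin{lemma}\label{lm:value}
$\Prob^\tau_\struct(s\models\Diamond F)=1-u(s)$. In particular, this value is $1$ iff $s\notin Z$.
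\end{lemma}

\begin{proof}
If $s\notin W$, both sides are $1$. Let $s\in W$. By Lemma~\ref{lm:core}(b,c), a fair scheduler avoids $F$ with probability at most $u(s)$. Conversely, follow the scheduler given by (F2) until the run is outside $Z\setminus K$ or $j$ steps have passed. At that moment it is in $W$, since Scheduler's optimal moves stay in $Z$ and $W$ is closed. Continue as in Lemma~\ref{lm:core}(a) if the run is in $K$, and with any fair scheduler otherwise. There are finitely many continuations and they start within $j$ steps, so the result is $\tau$-fair. Its probability of avoiding $F$ tends to $u(s)$ as $j\to\infty$.\qed
\end{proof}

\section{Regular Model Checking: Proofs and Equations}

\subsection{Regular Systems and Regular Proofs}

A relation between words of equal length is \emph{regular} if it is accepted by a finite automaton that reads the words in parallel. Relations that are first-order definable from regular ones, with quantifiers over words of the same length, are regular. An MDP is regular if $V_1$, $V_2$, $\to_1$ and $\to_2$ are regular over an alphabet $\Sigma$, where $|\Sigma|\ge2$. The probabilities are not part of the representation.

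As in \cite{LLMR17}, a \emph{regular FMDP} also has a letter-to-letter transducer computing a function $\mathcal T$. The $i$-th letter of $\mathcal T(s)$ tells whether $s\in A_i$, whether $s\in B_i$, and the type of requirement $i$. The configurations of length $n\ge 1$ thus form a finite FMDP with $n$ requirements and at most $N=|\Sigma|^n$ configurations. We write an index $i$ as the word $0^{i-1}10^{n-i}$. The relations ``$s\in P_i$'' and ``$s\in G_i$'' then have automata of polynomial size.

A \emph{regular proof} \cite{LR16,LLMR17} of termination from $I_0$ in an MDP consists of a regular set $\Inv\supseteq I_0$ that contains all successors of its members, and a regular strict order $\prec$. Whenever $x\in\Inv\setminus F$ and $x\to_1y\notin F$, there must be a $z$ with $y\to_2z$ and $z\prec x$.

\begin{lemma}\label{lm:total}
Every regular strict order extends to a regular strict order that is total on the words of each length.
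\end{lemma}

\begin{proof}
Let $D_x=\{z:z\preceq x\}$. Put $x$ below $y$ if the lexicographically least word in the symmetric difference of $D_x$ and $D_y$ belongs to $D_y$. This is first-order definable. It is a total order because it compares the characteristic vectors of pairwise distinct sets lexicographically. It extends $\prec$ because $x\prec y$ implies $D_x\subsetneq D_y$.\qed
\end{proof}

\subsection{From Equations to MDPs}

An \emph{equation system} has one equation $\mathsf X(\bar x)=\varphi_{\mathsf X}$ for each of finitely many predicates. The right-hand sides follow the grammar
\[
\varphi::=\alpha\mid\mathsf X(\bar y)\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\exists y\,\varphi\mid\forall\bar y\,(\alpha\Rightarrow\varphi),
\]
where the \emph{atoms} $\alpha$ are regular relations. The tuple $\bar y$ may be empty, so $\neg\alpha$ can be written as $\alpha\Rightarrow\mathit{false}$. For each length $m$, the variables range over $\Delta^m$, where $\Delta$ is a fixed alphabet. A \emph{claim} is a predicate applied to words. It is \emph{true} if it holds in the greatest solution.

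Given a set $U$ of claims with a strict order, let $\mathcal I_c$ be the interpretation that falsifies exactly the claims of $U$ below $c$. We call $U$ a \emph{refutation} if the right-hand side of every $c\in U$ is false in $\mathcal I_c$. The false claims form a refutation when ordered by the stage at which the greatest fixed-point iteration discards them. A refutation is \emph{regular} if $U$ and its order are.

\begin{lemma}\label{lm:compile}
Fix an equation system up to its alphabet and the automata for its atoms. From these one can compute in polynomial time a regular MDP $\struct'$ and a regular set $F'$. Each claim $c$ is encoded letter by letter as a configuration $\langle c\rangle$ of the same length, and the following hold.
\begin{enumerate}
\item[(a)] If $c$ is true, some scheduler avoids $F'$ on every run from $\langle c\rangle$.
\item[(b)] If $c$ is false, every scheduler almost surely visits $F'$ from $\langle c\rangle$. If Process chooses uniformly, the expected number of rounds is at most a number $T$ that depends only on $m$ and $\Delta$.
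\item[(c)] If $U$ is a regular refutation, $\struct'$ has a regular proof from $\{\langle c\rangle:c\in U\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add restarts to the usual evaluation game. A \emph{position} is $\mathit{tt}$, $\mathit{ff}$, or a subformula together with values for all variables. Let $q_c$ be the position for the right-hand side of $c$, with a default value for unused variables. Scheduler owns the following positions. At $\vee$ she picks a disjunct, and at $\exists$ a value. At a claim $c$ she moves to $q_c$. At an atom she may move to $\mathit{tt}$ if the atom holds. At each of these positions she may also move to $\mathit{ff}$. Process picks a conjunct at $\wedge$, and values satisfying $\alpha$ at $\forall\bar y(\alpha\Rightarrow\varphi)$. There are no moves from $\mathit{tt}$ and $\mathit{ff}$.

Both $V_1'$ and $V_2'$ are copies of the set of pairs $(c,q)$ of a claim and a position, and $\langle c\rangle=(c,q_c)\in V_1'$. A \emph{round} has two steps. First Scheduler makes a move if she owns $q$, and otherwise leaves $q$ unchanged. Then Process either leaves the position unchanged, or \emph{restarts} by replacing it with $q_c$, or makes a move if he owns it. The set $F'$ consists of the pairs $(c,\mathit{ff})$ in $V_1'$.

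We store each word on its own track and repeat the finite control information in every letter. There are constantly many tracks. Each transition copies some tracks and checks at most one atom, positively. Hence no complementation is needed, and the construction takes polynomial time.

If $c$ is true, Scheduler can keep the play at positions that are true in the greatest solution. This proves (a).

Now let $U$ be a refutation. By monotonicity we may extend its order to a total one on each length, and by Lemma~\ref{lm:total} this can preserve regularity. Give a position the \emph{key} $(c',h)$, where $c'\in U$ is least such that its subformula is false in $\mathcal I_{c'}$, and $h$ is the height of the subformula. Order keys lexicographically. Give $\mathit{ff}$ a new least key, and give $\mathit{tt}$ and the positions with no such $c'$ a new greatest key.

At a position with key $(c',h)$, every move lowers the key if Scheduler owns it, and some move does if Process owns it. For connectives and quantifiers this is because falsity in $\mathcal I_{c'}$ is kept and $h$ drops. A false atom leads only to $\mathit{ff}$. A claim $c''$ that is false in $\mathcal I_{c'}$ lies in $U$ below $c'$, and $q_{c''}$ is false in $\mathcal I_{c''}$. If $c\in U$, a restart gets below the greatest key. So from every non-final $(c,q)$ with $c\in U$, Process can lower the key within one round, whatever Scheduler does.

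Keys are first-order definable from the refutation and the atoms. This gives (c), with the pairs $(c,q)$ such that $c\in U$ as the invariant. For (b), let $U$ consist of all false claims, and let $M$ be the number of positions of length $m$. After any history, $F'$ is visited within $M$ more rounds with probability bounded away from zero. For uniform choices this probability is at least $M^{-M}$, so we can take $T=M^{M+1}$.\qed
\end{proof}

\section{Eliminating Fairness Requirements}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $\tau\in\{\ord,\fin\}$. Given a regular FMDP $\struct$ over $\Sigma$ and regular sets $I_0,F\subseteq V_1$, one can compute in polynomial time a regular MDP $\struct'$ and regular sets $I_0',F'\subseteq V_1'$ such that
\[
\Prob_{\struct'}(I_0'\models\Diamond F')=1\quad\text{iff}\quad\Prob^\tau_\struct(I_0\models\Diamond F)=1 .
\]
Moreover, there is a polynomial-time map $\iota:I_0\to I_0'$ such that the same equivalence holds between $\iota(s)$ and $s$, for each $s\in I_0$. The alphabet of $\struct'$ depends only on $\Sigma$. For $|s|=n$, the length of $\iota(s)$ is
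\begin{itemize}
\item $n$, if $\tau=\ord$ or all requirements are justice requirements;
\item $m(n)=n\,(1+\lceil\log_2 n\rceil+\lceil\log_2|\Sigma|\rceil)$ otherwise.
\end{itemize}
\end{theorem}

The encoding of \cite{LLMR17} counts a violation of fairness as termination. This no longer works without (E), even if fairness is realizable. Suppose that Scheduler can either terminate fairly, or toss a coin that leads to one of two inescapable non-final loops, one fair and one unfair. Every fair scheduler terminates. Yet by tossing the coin, Scheduler avoids both $F$ and every violation with probability $1/2$.

Instead, we define the set $Z$ of Section~\ref{sec:abstract} by an equation system and apply Lemma~\ref{lm:compile}.

\subsection{The Length-Preserving Transformation}\label{sec:linear}

Let $\Delta$ consist of $\Sigma$ and finitely many auxiliary letters. We order $\Delta^m$ lexicographically and treat the variables $r,r'$ as the numbers $0,\dots,|\Delta|^m-1$. For the current configuration $s$, abbreviate
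\begin{align*}
\Ex\,t.\,\varphi&\;:=\;\exists t\,(s\to t\wedge\varphi),\\
\Sch\,t.\,\varphi&\;:=\;\exists t\,(s\to_1t\wedge\varphi)\vee\bigl(s\in V_2\wedge\forall t\,(s\to_2t\Rightarrow\varphi)\bigr).
\end{align*}
Thus $\Sch$ expresses $\Pre_1$. Let $\mathsf Q$ be $\Ex$ for ordinary fairness and $\Sch$ for finitary justice. For $D\in\{S,S\setminus F\}$, take
\begin{align}
\pK_D(s)&=s\in D\wedge(\Sch\,t.\,\pK_D(t))\wedge\forall i\,\bigl(s\in P_i\Rightarrow\exists r\,\pR_D(s,i,r)\bigr),\label{eq:K}\\
\pR_D(s,i,r)&=\pK_D(s)\wedge\bigl(s\in G_i\vee\exists r'{<}r\ \mathsf Q\,t.\,\pR_D(t,i,r')\bigr).\label{eq:R}
\end{align}
For $\fin$, add $\pW(s)=\pK_S(s)$. For $\ord$, add instead
\begin{align}
\pW(s)&=(\Sch\,t.\,\pW(t))\wedge\exists r\,\pW'(s,r),\label{eq:W}\\
\pW'(s,r)&=\pW(s)\wedge\bigl(\pK_S(s)\vee\exists r'{<}r\ \Ex\,t.\,\pW'(t,r')\bigr).\label{eq:W2}
\end{align}
In both cases, finish with
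\begin{align}
\pZ(s)&=\exists r\,\pZ'(s,r),\label{eq:Z}\\
\pZ'(s,r)&=s\notin F\wedge\pW(s)\wedge\bigl(\pK_{S\setminus F}(s)\vee\exists r'{<}r\ \Ex\,t.\,\pZ'(t,r')\bigr).\label{eq:Z2}
\end{align}

\begin{lemma}[Correctness]\label{lm:linear}
For ordinary fairness and for finitary justice, the predicates $\pK_D$, $\pW$ and $\pZ$ define $K(D)$, $W$ and $Z$.
\end{lemma}

\begin{proof}
Each of the three groups of equations refers only to itself and to earlier groups, so we may solve them in order. Interpret $\pK_D$ as an arbitrary set $X\subseteq S$. By induction on $r$, equation~\eqref{eq:R} then has a unique solution. It says that $s$ reaches (for $\Ex$) or forces (for $\Sch$) $G_i$ inside $X$ in at most $r$ steps. Since $r$ can be as large as $N-1$, the quantifier $\exists r$ removes the step bound. Hence \eqref{eq:K} defines the largest closed $X\subseteq D$ in which every $s\in X\cap P_i$ reaches, respectively forces, $G_i$. This is $K(D)$, by definition or by Lemma~\ref{lm:core}(d). The same argument and Lemma~\ref{lm:core}(c) show that $\pW$ defines $W$. Finally, $\pZ'(s,r)$ says that $s$ reaches $K$ inside $W\setminus F$ in at most $r$ steps.\qed
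\end{proof}

Put $\iota(s)=\langle\pZ(s)\rangle$ and $I_0'=\iota(I_0)$. Lemmas~\ref{lm:value}, \ref{lm:compile} and~\ref{lm:linear} prove the first case of Theorem~\ref{th:main}.

\begin{remark}
This construction uses only a recognizable total order on the labellings of an instance, markings of a single node, and closure under union, intersection, and adding, copying or projecting tracks. All of these are available for tree automata and for tiling systems on grids \cite{GR97}, with labellings compared lexicographically in preorder or row by row. So this case of Theorem~\ref{th:main} holds for those topologies too, and $\iota$ preserves the underlying tree or grid.
\end{remark}

\subsection{Finitary Compassion}

For the remaining case we replace \eqref{eq:K} and \eqref{eq:R}. A configuration of length $n$ is padded with blanks to an arbitrary length $m\ge n$, and the atoms ignore the padding.

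\paragraph{Stage 1: a queue of requirements.}
Along a run we maintain a permutation $\pi$ of $1,\dots,n$. On leaving $s$, all indices $i$ with $s\in G_i$ are moved to the back, keeping their order. Let $\ell$ be least with $s\in P_{\pi(\ell)}\cup G_{\pi(\ell)}$. The \emph{priority} of $(s,\pi)$ is $2\ell$ if $s\in G_{\pi(\ell)}$, and $2\ell+1$ if $s\in P_{\pi(\ell)}$. It is $2n+2$ if there is no such $\ell$.

A run is fair iff the least priority that occurs infinitely often is even. To see this, let $b$ be the number of indices that are granted only finitely often. Eventually they occupy the first $b$ places for good, and even priorities up to $2b$ no longer occur. If one of them is pending infinitely often, the least recurring priority is at most $2b+1$, and hence odd. Otherwise it is $2b+2$, because the index in place $b+1$, if any, stays there until it is granted.

\paragraph{Stage 2: succinct ranks.}
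A \emph{rank} is an $n$-tuple of binary strings. Strings are ordered by $0v<\varepsilon<1v$, and by $av<av'$ iff $v<v'$ for a bit $a$. Tuples are ordered lexicographically, and $r|_\ell$ denotes the first $\ell$ components of $r$. We use the following form of \cite[Lemma~1]{JL17}: \emph{any set of at most $M$ vectors in $\mathbb N^n$ can be mapped to ranks of total length at most $\lceil\log_2M\rceil$ so that all lexicographic comparisons between prefixes of equal length are preserved.}

Permutations and ranks are written as lists of binary strings with separators. Let $\mathrm{ok}(s,\pi,r,\pi',r')$ say that the last four arguments are well formed, that $\pi'$ is the updated queue, and that
\[
r'|_\ell<r|_\ell\ \text{ if $(s,\pi)$ has priority }2\ell+1,\qquad
r'|_{\ell-1}\le r|_{\ell-1}\ \text{ if it has priority }2\ell .
\]
Given $\mathcal T(s),\pi,r,\pi',r'$, this is decided by a fixed deterministic linear bounded automaton that always halts. Its initialization, acceptance and step relations are regular. So $\mathrm{ok}$ can be expressed by applying the predicate
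$\mathsf M(w)=\mathrm{accept}(w)\vee\exists w'(\mathrm{step}(w,w')\wedge\mathsf M(w'))$
to its initial configuration. The new equations are
\begin{align*}
\pK_D(s)&=\exists\pi,r\ \pR_D(s,\pi,r),\\
\pR_D(s,\pi,r)&=s\in D\wedge\Sch\,t.\ \exists\pi',r'\,\bigl(\mathrm{ok}(s,\pi,r,\pi',r')\wedge\pR_D(t,\pi',r')\bigr).
\end{align*}

\begin{lemma}\label{lm:comp}
If $\pK_D(s)$ is true, then $s\in K(D)$. The converse holds if $m\ge m(n)$.
\end{lemma}

\begin{proof}
If $\pK_D(s)$ is true, Scheduler can stay in $D$ while maintaining queues and ranks that satisfy $\mathrm{ok}$. If the least recurring priority of a run were $2\ell+1$, then eventually $r|_\ell$ would never increase and would decrease infinitely often. This is impossible, as only finitely many ranks fit into $m$ letters. So all runs are fair.

Conversely, consider the parity game on the pairs $v=(s,\pi)$ with $s\in K(D)$. By Lemma~\ref{lm:core}(a), Stage~1 and (F3), Scheduler wins from all of them with one memoryless strategy. In the graph of this strategy, the least priority on each cycle is even. Let $c_\ell(v)$ be the maximal number of occurrences of priority $2\ell+1$ on a path from $v$ that has no even priority up to $2\ell$, or $0$ if there is no such path. It is finite, since such a path cannot repeat a vertex of priority $2\ell+1$.

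Along an edge from a vertex of priority $2\ell$ or $2\ell+1$, none of $c_1,\dots,c_{\ell-1}$ increases, and in the odd case $c_\ell$ decreases. There are at most $N\,n!$ vectors $(c_1,\dots,c_n)$. The coding lemma turns them into ranks that satisfy $\mathrm{ok}$ on every edge and take at most $n+\lceil\log_2(N\,n!)\rceil\le m(n)$ letters. A permutation takes at most $n(\lceil\log_2n\rceil+2)\le m(n)$ letters. The resulting triples $(s,\pi,r)$ form a post-fixed point of the equation for $\pR_D$, so they are all true.\qed
\end{proof}

Keep $\pW=\pK_S$ and equations \eqref{eq:Z} and \eqref{eq:Z2}. Then $\pZ(s)$ implies $s\in Z$ for every amount of padding, and the two are equivalent for $m\ge m(n)$. Let $I_0'$ be the regular set of all $\langle\pZ(s)\rangle$ with $s\in I_0$ padded arbitrarily, and let $\iota(s)$ be the one of length $m(n)$. With Lemmas~\ref{lm:value} and~\ref{lm:compile}, this completes the proof of Theorem~\ref{th:main}.

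\subsection{Preserving Probabilities}

For finitary fairness and under (E), the encoding of \cite{LLMR17} preserves the termination probability as an infimum over all counter lengths. We obtain the exact value in a single instance, for both notions of fairness and without (E).

\begin{theorem}\label{th:exact}
The MDP $\struct'$ in Theorem~\ref{th:main} can be chosen so that, for all probabilities $\delta$ on $\struct$, there are probabilities on $\struct'$ with
\[
\Prob_{\struct'}(\iota(s)\models\Diamond F')=\Prob^\tau_\struct(s\models\Diamond F)\qquad\text{for all }s\in I_0 .
\]
Once a lower bound $p>0$ on the transition probabilities of an instance is fixed, each new probability is a constant or an affine function of one value of $\delta$.
\end{theorem}

\begin{proof}
Add the equation $\mathsf C(s_0,s)=\pZ(s_0)\wedge\pK_{S\setminus F}(s)$. With $T$ from Lemma~\ref{lm:compile}, put $\theta=p/2$ and $\epsilon=\theta p^N/T$. To \emph{test} a claim $c$, run the MDP of Lemma~\ref{lm:compile} from $\langle c\rangle$ with uniform choices, and return with probability $\epsilon$ after each round. Reaching a final configuration of that MDP terminates the whole run. Every test ends almost surely. If $c$ is true, Scheduler can make the test return almost surely. If $c$ is false, it returns with probability at most $\epsilon T$.

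The new MDP executes the following program. Initially $s=s_0$ is the input configuration and the number $r$ is maximal. At each of her choices Scheduler may also terminate.
\begin{enumerate}
\item Scheduler may \emph{commit}, in which case the MDP of Lemma~\ref{lm:compile} runs from $\langle\mathsf C(s_0,s)\rangle$ and never returns. Otherwise she decreases $r$ and names a successor $g$ of $s$, and $\pZ(g)$ is tested.
\item If $s\in V_1$, set $s:=g$ and go to step 1.
\item Draw a successor $z$ of $s$ with probability $(\delta(s,z)-\theta\cdot\mathbf 1_{z=g})/(1-\theta)$. Scheduler either has $\pZ(z)$ tested or \emph{discards} $z$.
\item With probability $\theta$, set $s:=g$. With probability $1-\theta$, terminate if $z$ was discarded, and otherwise set $s:=z$ and reset $r$ to its maximum. Go to step 1.
\end{enumerate}
The program has constantly many word registers and each instruction is a regular relation. With idle steps to restore alternation, it is a regular MDP of polynomial size. Its graph does not depend on $\delta$, since $\theta<p$. Say that a run \emph{survives} if it never terminates. By Lemma~\ref{lm:value} we must show that the maximal survival probability is $u(s_0)$.

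\emph{Lower bound.} Let $s_0\in Z$, and fix the memoryless scheduler of (F2) that attains $u$. For $s\in Z$, let $h(s)<N$ be the length of a shortest path from $s$ to $K$ inside $W\setminus F$ under this scheduler. Scheduler commits when $s\in K$. Otherwise she decreases $r$ by one and names the next configuration on such a path. She discards $z$ iff $z\notin Z$. Then $r\ge h(s)$ is invariant and all tested claims are true. Steps 3 and 4 together sample from $\delta(s,\cdot)$. So she survives with probability $u(s_0)$.

\emph{Upper bound.} Each iteration resets $r$ with conditional probability at most $1-\theta$, and otherwise decreases it. So almost every surviving run commits. If $\pZ(s_0)$ is false, every commitment is to a false claim and the survival probability is $0$. This holds for every amount of padding, which also gives the equivalence for $I_0'$.

Let $s_0\in Z$. Stop the program when it terminates, commits, or first starts to test a false claim. Until then $s\in Z$. Define a potential that equals $u(s)$, except that it is $\theta u(g)+(1-\theta)u(z)$ between the draw and the coin toss, and $0$ after termination. A discarded $z$ counts as $u(z)=0$. For $s\in Z$ we have $u(s)\ge u(g)$ if $s\in V_1$, and $u(s)\ge\sum_z\delta(s,z)u(z)$ if $s\in V_2$. The last sum is the expected potential after the draw. Hence the potential is a bounded supermartingale.

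At the stopping time, the potential bounds the probability of surviving. After a commitment, this probability is $0$ unless $s\in K$, where $u(s)=1$. After the start of a false test it is at most $\epsilon T=\theta p^N$. The potential is then at least $\theta p^N$, because $u\ge p^N$ on $Z$, and we have $s\in Z$ in step 1 and $g\in Z$ in step 3. By optional stopping, the survival probability is at most $u(s_0)$.\qed
\end{proof}

\subsection{Optimality}

The logarithmic factor in Theorem~\ref{th:main} cannot be reduced unless ETH fails.

\begin{theorem}\label{th:lower}
Assume ETH. No polynomial-time algorithm maps each regular FMDP $\struct$ over $\{0,1\}$, regular set $F$ and configuration $s$ of length $n$ to a regular MDP $\struct'$ over some alphabet $\Sigma'$, a regular set $F'$ and a configuration $s'$ such that $|s'|\log|\Sigma'|=o(n\log n)$ and
\[
\Prob_{\struct'}(s'\models\Diamond F')=1\quad\text{iff}\quad\Prob^\fin_\struct(s\models\Diamond F)=1 .
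\]
This remains true for inputs that satisfy (E).
\end{theorem}

\begin{proof}
Under ETH, the problem $k\times k$-Clique has no algorithm running in time $2^{o(k\log k)}$ \cite{LMS18}. Casares et al.\ \cite[Sections 3 and 4]{CPPST24} reduce it in polynomial time to Rabin games with $2k+1$ pairs $(A_i,B_i)$ and $k^{O(1)}$ vertices. The Rabin player wins a play if, for some $i$, it visits $A_i$ infinitely often and $B_i$ finitely often. Let Process be this player, and read the pairs as compassion requirements.

Add a fresh vertex $s\in V_1$ that leads to the initial vertex, and subdivide edges so that the players alternate. Put $s$ into every $B_i$, and add an edge from every vertex of $V_2$ to $s$. Finally, add $f\in V_1$ and $e\in V_2$, with edges from all of $V_1$ to $e$ and from $e$ to $f$. Put $e$ into every $B_i$ and let $F=\{f\}$. Then (E) holds.

If Scheduler wins the original game, she can use her strategy afresh after each visit to $s$. All runs are then fair and avoid $F$, so $s\in K\subseteq Z$. If Process wins it, then $K=Z=\emptyset$: against a scheduler that avoids $e$, he moves to $s$ once and then follows his winning strategy. By Lemma~\ref{lm:value}, fair termination from $s$ therefore determines the winner.

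Encode the vertices as distinct binary words of a length $n=O(k)$ with $n\ge2k+1$. Give the surplus requirements $A_i=\emptyset$ and $B_i=S$. Automata that list the vertices, the edges and the values of $\mathcal T$ have size $k^{O(1)}$. The supposed algorithm yields an instance with $2^{o(k\log k)}$ configurations. Almost-sure termination of an explicit finite MDP is decidable in polynomial time \cite{BK08}, which contradicts ETH.\qed
\end{proof}

\section{Preserving Regular Proofs}

In this section we consider ordinary fairness and finitary justice, and $\struct'$ is the MDP of Section~\ref{sec:linear}.

\subsection{Certificates}

For $\ord$, let $\mathrm{Next}(Y)$ be the set of configurations all of whose successors lie in $Y$. For $\fin$, let $\mathrm{Next}(Y)=\Pre_2(Y)$. A \emph{certificate} consists of a set $\Inv\subseteq S$, a strict order $\prec$, and sets $Y_{s,i}\subseteq S$. With $L_s=F\cup\{t:t\prec s\}$, it must satisfy:
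\begin{description}
\item[(C1)] $\Inv$ contains $I_0$ and all successors of members of $\Inv\setminus F$.
\item[(C2)] Each $s\in\Inv\setminus F$ lies in $\Pre_2(L_s)$, or in $P_i\cap Y_{s,i}$ for some $i$.
\item[(C3)] $Y_{s,i}\setminus L_s\subseteq\mathrm{Next}(Y_{s,i})\setminus G_i$ for all $s$ and $i$.
\end{description}
Informally, either Process can make progress at once, or some pending requirement cannot be granted without progress. A certificate is \emph{regular} if $\Inv$, $\prec$ and the relation ``$t\in Y_{s,i}$'' are. It mentions no counters.

\begin{example}[Herman's protocol on a line]
Each process holds a token ($\top$) or not ($\bot$), and initially there is at least one token. Scheduler marks a process. If it has a token and a right neighbour, it tosses a coin to decide whether to pass the token on, and tokens that meet are merged. The mark is then removed. Let $F=\bot^*\top\bot^*$, and use justice requirements in which $G_i$ says that process $i$ is marked.

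Let $\Inv$ say that there is a token. Order configurations lexicographically by their unmarked words, with $\bot<\top$. Among those with the same word, put first the one whose leftmost token is marked. Let $s\in\Inv\setminus F$ have its leftmost token at $i$. If this is the only token, or if it is marked, then $s\in\Pre_2(L_s)$. Otherwise let $Y_{s,i}$ contain the configurations whose word is at most that of $s$. All other sets $Y_{s,i}$ are empty. No transition increases the word, so (C3) holds. This is a regular certificate for \emph{ordinary} fairness.
\end{example}

For justice requirements, the \emph{counter encoding} of \cite[Section~5.3]{LLMR17} has configurations $(s,x)$ with $0\le x_i\le k_i$. They are written as
\[
s_1\bullet^{x_1}\circ^{k_1-x_1}\cdots s_n\bullet^{x_n}\circ^{k_n-x_n},
\]
where the block lengths $k_i\ge1$ are arbitrary and never change. If all $x_i$ are positive, each transition $s\to t$ leads to $(t,x')$, where $x_i'=k_i$ if $s\in G_i$ and $x_i'=x_i-1$ otherwise. A configuration is initial if $s\in I_0$ and all $x_i=k_i$. It is final if $s\in F$ or some $x_i=0$.

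\begin{theorem}\label{th:proofs}
(a) If $\struct$ has a regular certificate, then $\struct'$ has a regular proof from $I_0'$.
(b) For finitary justice, if the counter encoding has a regular proof, then $\struct$ has a regular certificate.
\end{theorem}

\subsection{From Certificates to Regular Proofs}

\begin{proof}[of Theorem~\ref{th:proofs}(a)]
Make $\prec$ total by Lemma~\ref{lm:total}, and then move $F$ to the bottom. For $s\notin F$ this only enlarges $L_s$, which becomes $\{t:t\prec s\}$. We omit the subscript $S\setminus F$ and build a regular refutation from the following claims.
\begin{itemize}
\item $\pK(s)$ for $s\in\Inv$, with key $(s,1,0)$.
\item $\pR(t,i,r)$ whenever $t\in\Inv\cap Y_{s,i}$ for some $s\in\Inv\setminus F$, with key $(s,0,r)$ for the least such $s$.
\item $\pZ'(s,r)$ and $\pZ(s)$ for $s\in\Inv$.
\end{itemize}
Order the first two kinds lexicographically by key. Above them put the claims $\pZ'(s,r)$, ordered by $r$, and put the claims $\pZ(s)$ on top.

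Consider $\pK(s)$. If $s\in F$, the first conjunct of \eqref{eq:K} fails. If $s\in\Pre_2(L_s)$, the second fails, by (C1). Otherwise $s\in P_i\cap Y_{s,i}$ for some $i$. All claims $\pR(s,i,r)$ are then lower, so the third fails.

Consider $\pR(t,i,r)$ with key $(s,0,r)$. If $t\prec s$, then $\pK(t)$ is lower. Otherwise $t\notin F$, and (C3) gives $t\notin G_i$ and $t\in\mathrm{Next}(Y_{s,i})$. All claims $\pR(t',i,r')$ with $t'\in\Inv\cap Y_{s,i}$ and $r'<r$ are lower, so the second conjunct of \eqref{eq:R} fails.

Finally, the right-hand sides of \eqref{eq:Z} and \eqref{eq:Z2} fail by (C1) and the choice of order. Now apply Lemma~\ref{lm:compile}(c).\qed
\end{proof}

\subsection{Removing the Counters from a Regular Proof}

\begin{proof}[of Theorem~\ref{th:proofs}(b)]
Take a regular proof for the counter encoding, with invariant $J$, and make its order total. Give a non-final configuration $y$ of Scheduler the key $(y,0)$. Give one of Process the key $(z,1)$, where $z$ is its least successor. Put final configurations first, order the others by key, and break ties lexicographically. This gives a regular total order $<$ in which every non-final $y\in J$ lies in $\Pre_2(\{z:z<y\})$.

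Say that $(s,x)$ \emph{covers} a vector $a$ if all $x_i$ are positive and $x_i\ge a_i$ whenever $s\notin G_i$. For fixed block lengths, let $\mu(s,a)$ be the least $(s,x)\in J$ that covers $a$, or $\infty$ if there is none. Then $\mu(s,a)$ is monotone in $a$, and it does not depend on $a_i$ if $s\in G_i$. Below, constants are added to vectors componentwise. If $2\le a_i\le k_i$ for all $i$, every successor of a configuration that covers $a$ covers $a-1$. For such $a$, and for $s\notin F$ with $\mu(s,a)\ne\infty$, it follows that
\begin{equation}\label{eq:step}
\begin{gathered}
\mu(t,a-1)\ne\infty\ \text{ for every successor $t$ of $s$},\\
s\in\Pre_2(\{t:\mu(t,a-1)<\mu(s,a)\}).
\end{gathered}
\end{equation}

\emph{Pumping.} The relations $\mu(s,a)\ne\infty$ and $\mu(t,b)<\mu(s,a)$ are first-order definable, and hence regular, on the words that encode $(s,a)$ and $(t,b)$. Choose $d\ge1$ such that, for every letter $e$, the words $e^d$ and $e^{2d}$ act identically in deterministic automata for these relations. For $|s|=n$, give all blocks the length $k=(n+3)d$. Call a vector \emph{admissible} if its entries are multiples of $d$ strictly between $0$ and $k$.

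For admissible $a$ and $b$, the $i$-th pair of blocks consists of a run of $(\bullet,\bullet)$, a run of $|a_i-b_i|$ equal mixed letters, and a run of $(\circ,\circ)$. All three lengths are multiples of $d$, and the outer two are positive. Therefore $\mu(t,b)<\mu(s,a)$ depends only on $s$, $t$ and the signs of the entries of $a-b$, and it is a regular relation of these three words. Likewise, $\mu(s,a)\ne\infty$ is a regular property of $s$ that is the same for all admissible $a$. Let $\Inv$ be the set of $s$ with this property.

\emph{The certificate.} For $1\le j\le n$, define
\[
a^j_i=d\,\bigl(3+((i-j)\bmod n)\bigr),\qquad a^{n+1}=a^1 .
\]
The vectors $a^j$, $a^j-d$ and $a^j-2d$ are admissible, and $a^{j+1}$ agrees with $a^j-d$ outside coordinate $j$. Put $\rho(s)=\min_j\mu(s,a^j)$, and let $t\prec s$ iff $\rho(t)<\rho(s)$. If $s\in\Inv\setminus(F\cup G_j)$ and $\mu(s,a^j)=\rho(s)$, put
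\[
Y_{s,j}=\{s\}\cup\{t:\mu(t,a^j-d)<\mu(s,a^j)\}.
\]
Otherwise let $Y_{s,j}$ be empty. The sign of $a^j_i-a^{j'}_i$ is determined by the relative order of $i$, $j$ and $j'$, so $\prec$ and $Y$ are regular. Since only signs matter, replacing $a^j-d$ by $a^j-2d$ does not change $Y_{s,j}$.

Initial configurations cover every admissible vector, so $I_0\subseteq\Inv$. The rest of (C1) follows from \eqref{eq:step} and $\mu(t,a^1-d)\le\mu(t,a^1-1)$.

For (C2), let $j$ attain $\rho(s)$. If $s\notin G_j$, then $s\in P_j\cap Y_{s,j}$. If $s\in G_j$, then $\mu(s,a^{j+1}+1)\le\mu(s,a^j)$. Applying \eqref{eq:step} to $a^{j+1}+1$ gives $s\in\Pre_2(L_s)$.

For (C3), let $t\in Y_{s,j}\setminus L_s$. If $t=s$, then $t\notin G_j$, and \eqref{eq:step} for $a^j$ gives $t\in\Pre_2(Y_{s,j})$. Let $t\ne s$. If $t$ were in $G_j$, we would have
\[
\rho(t)\le\mu(t,a^{j+1})=\mu(t,a^j-d)<\rho(s),
\]
contrary to $t\notin L_s$. Finally, by \eqref{eq:step}, Process can ensure that the successor $t'$ of $t$ satisfies
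\[
\mu(t',a^j-2d)\le\mu(t',a^j-d-1)<\mu(t,a^j-d)<\mu(s,a^j).
\]
Hence $t'\in Y_{s,j}$, as required.\qed
\end{proof}

\smallskip\noindent\emph{Future work.}
Theorem~\ref{th:proofs} does not cover finitary compassion, where we do not know whether our encoding retains the regular proofs of the counter encoding. The theorem also concerns only the existence of proofs. We have not implemented the reduction, and it remains to be seen how quickly a solver finds these proofs, or finds certificates directly.

\end{document}
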